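# Minimal surfaces of arbitrary genus with many catenoidal ends and prescribed flux

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $\overline M$ be a compact Riemann surface of genus $g$, and let $x:\overline M\setminus\{q_1,\dots,q_n\}\to\mathbf R^3$ be a complete conformal minimal immersion each of whose ends is asymptotic to a half-catenoid. We call $x$ an *$n$-end catenoid of genus $g$*. Branch points are not allowed. Integrating the conormal around $q_j$ gives the *flux vector* $\varphi_j\neq0$, which records the axis direction and the size of the end. The divergence theorem gives the *flux formula*
$$\varphi_1+\dots+\varphi_n=0 .$$
We call a family of nonzero vectors with sum zero *balanced*. The following question is known as the inverse problem of the flux formula, or the Plateau problem at infinity.

**Problem.** *Given $g\ge 0$ and a balanced family $F_1,\dots,F_n\in\mathbf R^3$, is there an $n$-end catenoid of genus $g$ with these flux vectors?*

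Kusner conjectured an affirmative answer for $g=0$ when no $F_j$ is a positive multiple of another [R, Conjecture 5.1]. Rosenberg and Toubiana [RT] obtained branched solutions. Kato, Umehara and Yamada [KUY1, KUY2] solved the genus zero problem for almost all data, in a refined form which also prescribes the oriented limit normals. Cosín and Ros [CR] classified the Alexandrov-embedded solutions of genus zero for coplanar data.

The genus zero problem is algebraic. In positive genus there are $6g$ additional real period conditions, which are transcendental, and much less is known. Symmetric examples appear in [BR], [R] and [KM], and Mazet [M] solved the problem in genus one for coplanar data. To our knowledge, no general existence theorem for non-coplanar data has been available in any positive genus. We prove the following.

**Theorem.** *For each $g\ge0$ there is an integer $n_0(g)$ with the following property. Every balanced family of $n\ge n_0(g)$ vectors, none of which is a positive multiple of another, is the family of flux vectors of an $n$-end catenoid of genus $g$.*

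Thus general existence holds in every genus for all but finitely many $n$, and the excluded data lie in an explicit set of codimension two. No condition is imposed on the relative lengths of the vectors. The case $g=0$ is Kusner's statement for all large $n$.

Some lower bound on $n$ is necessary when $g>0$, since the catenoid is the only $2$-end catenoid [S]. Our proof does not give a value for $n_0(g)$, and it leaves smaller $n$ open. It prescribes the flux vectors, while the signs of the limit normals are chosen in the course of the construction.

The data contain no small parameter, but when $n$ is large some of the vectors are nearly parallel. Unless the whole family is nearly collinear, we use three such vectors and two others to build a central piece whose curved parts are *much larger than the total flux*. The remaining ends are arranged in chains of nearly parallel planes and attached to those parts as small perturbations. For nearly collinear families a catenoid serves as the central piece. All the handles are placed at the far end of one chain.

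We use the spinor representation [KS], [KUY2]. Joining planes by small necks and reducing the periods to a balance of forces is the method of Traizet [T1]. Estimates independent of the number of necks occur in [MT], and a connected sum construction in [Y]. The polynomial argument of Appendix B goes back to Stieltjes, and was used for minimal surfaces in [T2].

Section 1 sets up the gluing and divides the vectors into groups. The central piece is found in Section 2. In Section 3 we compute the periods and complete the proof. Three elementary lemmas are placed in the appendices.

## 1. Reduction

For $a,b\in\mathbf C^2$ set
$$a\cdot b:=\bigl(a_1b_1-a_2b_2,\ i(a_1b_1+a_2b_2),\ a_1b_2+a_2b_1\bigr),\qquad a^2:=a\cdot a,$$
$$a\wedge b:=a_1b_2-a_2b_1,\qquad a^\dagger:=(-\bar a_2,\bar a_1),\qquad \nu(a):=a\cdot a^\dagger/|a|^2 .$$
The map $\nu$ induces a diffeomorphism $\mathbf P^1\to S^2$, and $\nu(a^\dagger)=-\nu(a)$. If $a\wedge b\ne0$, then $a^2,\ a\cdot b,\ b^2$ form a basis of $\mathbf C^3$. Let $\langle\ ,\ \rangle$ be the complex bilinear inner product. Direct calculation gives
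$$\langle a\cdot b,c^2\rangle=-2(a\wedge c)(b\wedge c),\qquad \overline{a^2}=-(a^\dagger)^2,\qquad |\langle F,a^2\rangle|=|F\times\nu(a)|,\tag{1.1}$$
where $F\in\mathbf R^3$ and $|a|=1$ in the last identity.

We use the Weierstrass representation in the following standard form (see [KS], and [S] for the ends).

**Lemma 1.1.** *Let $\Phi$ be a meromorphic $1$-form on $\overline M$ which is locally $\psi^2dz$, where $\psi$ is $\mathbf C^2$-valued, has no zeros, and has only simple poles, located at $q_1,\dots,q_n$. Suppose that all periods of $\Phi$ are purely imaginary and that its residues $F_j$ at $q_j$ are nonzero. Then $\operatorname{Re}\int\Phi$ is an $n$-end catenoid with flux vectors $\pm2\pi F_j$, the common sign depending on the orientation convention.*

Multiplying the immersion by a real constant, we see that it suffices to realize a positive multiple of the given family as residues.

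A *spinor* on a Riemann sphere is an expression $\psi(z)\sqrt{dz}$ with values in $\mathbf C^2$. We use only Möbius coordinates, and fix a square root of the derivative of each coordinate change. A spinor is regular at $z=\infty$ when $\psi=O(1/z)$.

Take finitely many spheres $S$, each with a meromorphic spinor $\psi^0$. A *socket* $h$ is a closed disc $D_h=\{|z_h-p_h|\le r_h\}$ in one of the spheres, together with its coordinate $z_h$. The discs are disjoint and avoid the poles of $\psi^0$. The sockets are paired, $h\leftrightarrow h'$, and carry numbers $t_{h'}=-t_h$ with $0<|t_h|^2<r_hr_{h'}$. Delete the discs $|z_h-p_h|<|t_h|^2/r_{h'}$, and identify the remaining annuli of $D_h$ and $D_{h'}$ by
$$(z_h-p_h)(z_{h'}-p_{h'})=-t_h^2 .\tag{1.2}$$
This gives a compact Riemann surface. We call the annuli its *necks*.

If $f$ is continuous on $D_{h'}$ and holomorphic inside, put
$$T_hf:=\frac{t_h}{z_h-p_h}\,f\Bigl(p_{h'}-\frac{t_h^2}{z_h-p_h}\Bigr)\sqrt{dz_h}.$$
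This spinor is holomorphic outside the deleted disc. Outside $D_h$ its coefficient is bounded by $(|t_h|/r_h)\sup|f|$. A spinor on $D_h$ is always measured by the supremum of its coefficient in the coordinate $z_h$.

**Lemma 1.2.** *Suppose that for each $h$ the norms of the operators $f\mapsto T_kf|_{D_h}$, taken over the other sockets $k$ of the same sphere, have sum at most $1/2$. Then the system*
$$f_h=\Bigl(\psi^0+\sum_{k\ne h}T_kf_{k'}\Bigr)\Big|_{D_h}\tag{1.3}$$
*has a unique solution. It depends continuously on the data, and $\max_h\sup|f_h|\le2\max_h\sup_{D_h}|\psi^0|$. If $\psi:=\psi^0+\sum_kT_kf_{k'}$ on each sphere, then $\Phi=\psi^2dz$ is well defined on the glued surface. Moreover,*
$$\rho_h:=\frac1{2\pi i}\oint_{\partial D_h}\Phi=2t_h\operatorname*{mean}_{\partial D_h}\bigl(f_h(z_h)\cdot f_{h'}(z_{h'})\bigr)=-\rho_{h'},\tag{1.4}$$
*where $z_{h'}$ is given by* (1.2).

*Proof.* The right-hand side of (1.3) is a contraction. After the discs are rescaled to the unit disc, its operators depend continuously in norm on the data, because each function is evaluated only on a smaller disc. This proves the first assertions.

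On a neck we have
$$\psi(z_h)=f_h(z_h)+\frac{t_h}{z_h-p_h}f_{h'}(z_{h'}).\tag{1.5}$$
By (1.2) this equals $t_h(z_h-p_h)^{-1}\psi(z_{h'})$. Since $dz_{h'}=t_h^2(z_h-p_h)^{-2}dz_h$, the form $\Phi$ is well defined.

The square of the first term in (1.5) is holomorphic inside $D_h$, and the square of the second is a holomorphic form outside it. Only the cross term contributes to $\rho_h$. Finally, (1.2) reverses the orientation of the circles. (q.e.d.)

If the theorem fails for some $g$, there is a sequence of counterexamples with $n\to\infty$. So it suffices to prove:

> Every sequence of balanced families with distinct directions and $n\to\infty$ has a member which is realized in genus $g$.

We fix such a sequence, suppress its index, and pass to subsequences freely. We normalize $\sum|F_j|=1$. All assertions below concern sufficiently late members of the sequence.

**Lemma 1.3.** *There are $v\in S^2$ and an arbitrarily small fixed $\delta>0$ for which the family can be divided into* central vectors *and a fixed number of* groups *with the following properties.*

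1. *The direction of the sum $G$ of each group converges to some $e\in S^2$. Different groups have different $e$, and each member of a group makes an angle less than $2\delta$ with its $e$.*
2. *The members of each group are numbered $W_1,\dots,W_\ell$ so that, with $G_i:=W_i+\dots+W_\ell$, the vector $W_i$ is not parallel to $G_{i+1}$ for $i<\ell$.*
3. *In one* distinguished *group, $\ell\ge3$, the directions of $W_{\ell-2},W_{\ell-1},W_\ell$ tend to $v$, and $|W_{\ell-1}|\le|W_\ell|$.*
4. *One of the following two cases occurs.*

*Case I. The central vectors are $F_1,\dots,F_5$. The directions of $F_1,F_2,F_3$ tend to $v$, and $\angle(F_2,F_3)=o(\angle(F_1,F_3))$. The directions of $F_4,F_5$ have limits different from $\pm v$. There is a vector $K$, equal either to $F_4$ or to $F_4$ plus the sum of one group, such that $K\times v$ has a nonzero limit.*

*Case II. The central vectors are $F_1,F_2$, with directions tending to $v,-v$. Groups with $e\ne\pm v$ satisfy $|G|\to0$. Let $G_\pm$ be the sum of the group with $e=\pm v$, or $0$ if there is none. When nonzero, $G_+$ is not parallel to $F_1$, and $G_-$ is not parallel to $F_2$. Finally, $\langle F_2+G_-,v\rangle\to-1/2$.*

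*Proof.* Some cap of radius $n^{-1/4}$ contains at least a constant times $\sqrt n$ of the directions. Call the corresponding vectors the *cluster*. We may assume that the caps converge to a point $v$ and that $\mu:=\lim\sum|F_j\times v|$ exists.

For $\delta$ as specified below, triangulate $S^2$ by convex triangles of diameter less than $\delta$, with $\pm v$ in the interiors of triangles $T_\pm$. Assign each vector to one closed triangle containing its direction. After the central vectors have been removed, collect the vectors belonging to each triangle. We may assume that the direction of each nonempty sum converges, and its limit lies in the same triangle. Unite the collections having the same limit. These are the groups, and (1) holds.

Suppose $\mu>0$, and take $\delta<\mu/8$. Let $d$ be the angular diameter of the cluster. One endpoint $F_1$ of a diameter is at distance at least $d/2$ from half of the cluster. Within that half there are two vectors $F_2,F_3$ at distance $o(d)$.

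The vectors with $|F\times v|\le\mu|F|/4$ contribute at most $\mu/4$ to $\sum|F_j\times v|$. If there were at most one other vector, the balancing condition would bound the whole sum by $\mu/2$. So there are two others, which we take as $F_4,F_5$. By (1),
$$|F_4\times v|+|F_5\times v|+\sum_G|G\times v|\ge\mu-4\delta+o(1).$$
The cross products on the left have vector sum $o(1)$. Hence either $F_4\times v$ has a nonzero limit, or it tends to zero and some $G\times v$ has a nonzero limit. This gives $K$.

Suppose $\mu=0$. Choose $F_1$ in the cluster, not parallel to the sum of all vectors in $T_+$. By balancing, the direction nearest to $-v$ tends to $-v$. If the second nearest does too, choose $F_2$ from these two, not parallel to the sum of all vectors in $T_-$. Otherwise take $\delta$ so small that $T_-$ contains a single vector, and call it $F_2$.

A group with $e=\pm v$ can come only from $T_\pm$, which gives the assertion about parallelism. The other groups satisfy $|G|\to0$, because $G\times v\to0$. The last assertion of Case II follows from balancing and $\sum|\langle F_j,v\rangle|\to1$.

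In either case some group contains five cluster vectors. Choose two of them as $W_\ell,W_{\ell-1}$, with $|W_{\ell-1}|\le|W_\ell|$. Choose a third, not parallel to their sum, as $W_{\ell-2}$. Lemma A.2 orders the remaining members. For any other group with at least three members, apply that lemma starting from an arbitrary member. Smaller groups need no argument. (q.e.d.)

The central vectors will be the residues on one sphere $S_0$. Every other vector will have a sphere of its own. The gluing data will depend on finitely many unknowns, each ranging over a closed ball, and we shall list one equation $E=0$ for each unknown $X$.

We call the equation *admissible* if $E$ is continuous and, whenever all earlier equations hold,
$$E=X-X^0+\text{error},$$
where $X^0$ is the center of the ball and the error is no larger than its radius. By Lemma A.1, a list of admissible equations has a common solution. If the error is $o(1)$, then $X=X^0+o(1)$ wherever that equation and the earlier ones hold.

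Estimates are uniform in the unknowns and in the position within a group. The constants in $O(\delta)$ are absolute, so we can fix $\delta$ small enough for all such estimates. Other constants may depend on $g$, on $\delta$ and on the limits of the sequence.

## 2. Finding the central piece

The sphere $S_0$ has one socket for each group. These sockets are of two kinds.

An *outer* socket is used for the groups with $e=\pm v$ in Case II. It has center $d_0$ and radius $|d_0|/3$, where $|d_0|\to\infty$.

All other sockets are *inner*. For each of them we shall specify a coordinate $z_h$, a fixed point $p^0$, and a fixed holomorphic $\mathbf C^2$-valued function $\Psi$ near $p^0$, satisfying
$$|\Psi(p^0)|=1,\qquad \nu(\Psi(p^0))=\pm e,\qquad \Lambda:=\Psi'(p^0)\wedge\Psi(p^0)\ne0 .\tag{2.1}$$
The radius $r$ is then fixed so small that the discs $|z_h-p^0|\le2r$ are disjoint, lie in the domain of $\Psi$, and satisfy
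$$|\Psi-\Psi(p^0)|\le\delta,\qquad |\Psi\wedge\Psi(p^0)-\Lambda(z_h-p^0)|\le\delta|\Lambda|r .\tag{2.2}$$
The center $p$ of the socket is an unknown with $|p-p^0|\le r/2$.

We need only a few facts about the rest of the construction. They will be seen in Section 3 to hold for all values of the unknowns. The socket of a group has $t_h=O(|G|)$, and $|d_0|\to\infty$ as stated. On the other spheres, $|\psi^0|\le2$ and $\sum|t_k|/r_k=O(\delta)$, with a single coordinate on each sphere.

**Proposition 2.1.** *After a rescaling of the family, the data on $S_0$ can be chosen so that Lemma 1.2 applies and $f_h=\psi^0+o(1)$ on every socket of $S_0$. There are admissible equations for the unknowns in $\psi^0$ which imply the following.*

1. *On an inner socket, $f_h=\Psi+o(1)$.*
2. *On an outer socket, $f_h=\sigma_0-(t_0/z_h)(\sigma_{-1}+o(1))$. Here $1/8\le|t_0|\le3/8$, the vectors $\sigma_0,\sigma_{-1}$ are unit and asymptotically orthogonal, and $\nu(\sigma_0)$ is the direction of $F_1$ for $G_+$ and of $F_2$ for $G_-$.*
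3. *The spinor $\psi$ has no zeros on $S_0$ outside the sockets.*
4. *If $\rho_h=G$ for every group, the residues of $\Phi$ at the poles on $S_0$ are the central vectors.*

*Proof in Case I.* Choose a unit vector $u$ with $\nu(u)=F_3/|F_3|$. Write the directions of the $F_j$ as $\nu(u_j)$, where
$$u_j=u+\theta_ju^\dagger\quad(j=1,2,3),\qquad u_j=u^\dagger+\kappa_ju\quad(j=4,5).$$
Then $\theta_3=0$ and $\theta_2=o(\theta_1)$. By changing the phase of $u$, we arrange that $\theta_1=9\lambda^2$ with $0<\lambda\to0$. We may assume that $u,u_4,u_5$ converge to $u^\infty,u_4^\infty,u_5^\infty$. Superscripts $(1),(2)$ will denote components in the basis $u,u^\dagger$.

Rescale the family so that $\sum|F_j|=\lambda$. Let $H$ be the coefficient of $(u^\dagger)^2$ in $K$. By (1.1), we may assume $H/\lambda\to4\beta_0^2\ne0$. Set
$$\psi^0=b_0\Bigl\{\sum_{j=1}^3\frac{b_ju_j}{z-q_j}+\lambda^2\Bigl(\frac{b_4u_4}{z}+b_5u_5\Bigr)\Bigr\}\sqrt{dz},\qquad b_0=\beta\lambda^{-3/2},\tag{2.3}$$
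with $q_1=1$ and $b_1=1/3$. The remaining poles are $q_4=0$ and $q_5=\infty$. With $\omega=e^{2\pi i/3}$, the unknowns are:

- $X=(q_2,q_3,b_2,b_3)$, within $\lambda^{3/2}$ of $X^0=(\omega,\omega^2,\omega^2/3,\omega/3)$;
- $(b_4,b_5)$, within $1/2$ of $(-1,1)$;
- $\beta$, within $|\beta_0|/2$ of $\beta_0$.

At $X^0$ we have $\sum_{j\le3}b_j/(z-q_j)=z/(z^3-1)$. In the coordinates $\zeta_+=z/\lambda$ and $\zeta_-=1/(\lambda z)$, the coefficients of $\psi^0$ are therefore
$$\beta(-\zeta_+u+b_4u_4/\zeta_+)+o(1)\quad\text{and}\quad i\beta(\zeta_-u+b_5u_5/\zeta_-)+o(1),\tag{2.4}$$
uniformly on compact subsets of $\mathbf C^*$. Accordingly we put
$$\Psi_+=-\beta_0(\zeta_+u^\infty+u_4^\infty/\zeta_+),\qquad \Psi_-=i\beta_0(\zeta_-u^\infty+u_5^\infty/\zeta_-).$$
These are the spinors of two surfaces of Richmond type. They have fixed size, whereas the total flux $\lambda$ tends to zero.

The map $\nu\circ\Psi_+$ is an unbranched double covering of $S^2\setminus\{v,\nu(u_4^\infty)\}$. The two omitted points are not antipodal, so at least one of $\pm e$ is attained at two points. The same holds for $\Psi_-$. At most two groups share an axis $\pm e$. We can thus give the groups distinct points $p^0$ satisfying (2.1), taking for $z_h$ a suitable constant multiple of $\zeta_\pm$. We use $\Psi_+$ for the group occurring in $K$, if there is one, and $\Psi_-$ for all others.

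Since $t_h=O(\lambda)$, each $T_hf$ has coefficient $O(\lambda/(1+|\zeta_\pm|))\sup|f|$ in its coordinate $\zeta_\pm$, outside $D_h$. The operators between sockets have norm $O(\lambda)$ on the same side and $O(\lambda^2)$ on opposite sides. So Lemma 1.2 applies, all $f_h$ are bounded, and $f_h=\psi^0+o(1)$ on $S_0$. Returning to the coordinate $z$, we obtain outside the sockets
$$\frac{\psi-\psi^0}{b_0}=O\Bigl(\frac{\lambda^3}{\lambda+|z|}+\frac{\lambda^3}{1+\lambda|z|}\Bigr).\tag{2.5}$$

Expand $\psi=\alpha_j/(z-q_j)+\gamma_j+\cdots$ for $j\le4$, and $\psi=\alpha_5-\gamma_5/z+\cdots$ at infinity. The residues of $\Phi$ are $2\alpha_j\cdot\gamma_j$. Because $\alpha_j$ is a nonzero multiple of $u_j$, there is a unique $\gamma_j^*$ with $2\alpha_j\cdot\gamma_j^*=F_j$, and $|\gamma_j^*|=|F_j|/(2|\alpha_j|)$. Thus $\gamma_j^*/b_0$ is $O(\lambda^4)$ for $j\le3$ and $O(\lambda^2)$ for $j=4,5$. Put $\varepsilon_j=(\gamma_j-\gamma_j^*)/b_0$. We impose three equations.

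*The equation for $X$.* By (2.3) and (2.5),
$$(\varepsilon_2^{(1)},\varepsilon_3^{(1)},\varepsilon_4^{(1)},\varepsilon_5^{(1)})=R(X)+O(\lambda^2),$$
where, with $k$ ranging over $1,2,3$,
$$R(X)=\Bigl(\sum_{k\ne2}\frac{b_k}{q_2-q_k},\ \sum_{k\ne3}\frac{b_k}{q_3-q_k},\ -\sum_k\frac{b_k}{q_k},\ -\sum_kb_k\Bigr).$$
The first two components are affine in $(b_2,b_3)$ with invertible linear part. They vanish exactly when $b_k$ is proportional to $1/(q_{k+1}-q_{k+2})$, with indices taken cyclically. We find $R(X^0)=0$. Along the zero set of the first two components, the differential of the last two at $X^0$ is
$$\tfrac13\bigl(dq_2+dq_3,\ -\omega\,dq_2-\omega^2dq_3\bigr).$$
Hence $dR(X^0)$ is invertible. Applying its inverse to $(\varepsilon_2^{(1)},\dots,\varepsilon_5^{(1)})$ gives $X-X^0+O(\lambda^2)$. Since the radius is $\lambda^{3/2}$, the vanishing of this expression is an admissible equation.

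*The equation for $(b_4,b_5)$.* The function
$$1-\frac1z+\frac3{z-1}=\frac{z^2+z+1}{z(z-1)}$$
vanishes at $\omega$ and $\omega^2$. Therefore
$$\lambda^{-2}\varepsilon_j^{(2)}=\frac3{q_j-1}+\frac{b_4}{q_j}+b_5+o(1)=\frac{b_4+1}{\omega^{j-1}}+(b_5-1)+o(1)\qquad(j=2,3).$$
After a fixed linear transformation, $\varepsilon_2^{(2)}=\varepsilon_3^{(2)}=0$ is admissible, with error $o(1)$.

*The equation for $\beta$.* We require
$$\frac1{2\pi i}\oint_{|z|=1/2}(\psi^{(2)})^2dz=H .\tag{2.6}$$
Under the preceding equations, $\psi^{(2)}=b_0\lambda^2\bigl(1-1/z+3/(z-1)+o(1)\bigr)$ on this circle. So the left-hand side is $\lambda(4\beta^2+o(1))$. The difference of the two sides, divided by $8\lambda\beta_0$, is
$$\beta-\beta_0+\frac{(\beta-\beta_0)^2}{2\beta_0}+o(1).$$
This is admissible, and its vanishing forces $\beta=\beta_0+o(1)$.

Assume now that the three equations hold. Assertion (1) follows from (2.4), and (2) is vacuous. Outside the sockets, (2.5) gives
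$$\frac\psi{b_0}=\frac{z}{z^3-1}u+\frac{\lambda^2b_4}{z}u_4+O(\lambda^{3/2})\qquad(|z|\le1/2),$$
$$\frac{z\psi}{b_0}=\frac{z^2}{z^3-1}u+\lambda^2b_5z\,u_5+O(\lambda^{3/2})\qquad(|z|\ge2).$$
Since $u\wedge u_4=u\wedge u_5=1$, the main terms have norm at least a positive constant times $\lambda$. On $1/2\le|z|\le2$, the function $b_0^{-1}\psi\prod_{j\le3}(z-q_j)$ converges uniformly to $zu^\infty$. This proves (3).

Finally suppose that $\rho_h=G$ for every group. Then (2.6) says that $\alpha_4\cdot\varepsilon_4$ has no $(u^\dagger)^2$-component, so $\varepsilon_4^{(2)}=0$. Thus $\varepsilon_2=\varepsilon_3=\varepsilon_4=0$. The residue theorem and the balancing condition now give
$$\alpha_1\cdot\varepsilon_1+\varepsilon_5^{(2)}\,\alpha_5\cdot u^\dagger=0 .$$
Pairing with $u_1^2$ and using (1.1), we get $\varepsilon_5^{(2)}=0$. Then $\varepsilon_1=0$ as well, which proves (4).

*Proof in Case II.* Fix a unit vector $u$ with $\nu(u)=v$. Choose unit vectors $u_1\to u$ and $u_2\to u^\dagger$ with $\nu(u_j)=F_j/|F_j|$. Take the spinor
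$$\psi^0=\Bigl(u_1+\frac\tau zu_2\Bigr)\sqrt{dz}=\Bigl(u_2-\frac\tau{\tilde z}u_1\Bigr)\sqrt{d\tilde z},\qquad \tilde z=-\frac{\tau^2}z,\quad\sqrt{d\tilde z}=\frac\tau z\sqrt{dz},$$
where the unknown $\tau$ satisfies $|\tau+1/4|\le1/8$.

The outer sockets for $G_+$ and $G_-$ use the coordinates $z$ and $\tilde z$, respectively. For the inner sockets use the catenoid spinor $\Psi=u-u^\dagger/(4z)$. The map $\nu\circ\Psi$ is a diffeomorphism from $\mathbf C^*$ to $S^2\setminus\{\pm v\}$. We take the point where it equals $e$, and rescale the coordinate to obtain (2.1).

Every socket of $S_0$ has $|t_h|/r_h\to0$. Each $T_hf$, outside $D_h$, therefore has coefficient $o(1)\sup|f|$ in the coordinate $z$ on any fixed region $|z|\ge\text{const}>0$, and in the coordinate $\tilde z$ on any fixed region $|z|\le\text{const}$. So Lemma 1.2 applies, $f_h=\psi^0+o(1)$, and (3) follows.

On the outer socket with coordinate $z$, the inner sockets contribute $O(|t_k|/|z|)=o(1/|z|)$. The other outer socket also contributes $o(1/|z|)$, because of the factor $\tau/z$. On the outer socket with coordinate $\tilde z$, all other contributions acquire the factor $z/\tau=-\tau/\tilde z$ and are $o(1/|\tilde z|)$. This proves (2), with $t_0=-\tau$ and $t_0=\tau$, respectively.

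Let $C$ be a fixed circle about $z=0$, so small that all inner sockets lie outside it. The equation for $\tau$ is the vanishing of
$$\frac12\Bigl\langle\frac1{2\pi i}\oint_C\Phi-F_2-G_-,\ v\Bigr\rangle=\tau+\frac14+o(1).$$
It is admissible and implies (1).

If $\rho_h=G$ for every group, then
$$\operatorname{Res}_0\Phi-F_2=-(\operatorname{Res}_\infty\Phi-F_1).$$
This vector is orthogonal to $u_1^2$ and $u_2^2$ by (1.1), and to $v$ by the last equation. It therefore vanishes, which proves (4). (q.e.d.)

## 3. Computation of the periods

**(Definition of the chains.)** Fix a group $W_1,\dots,W_\ell$ with limit direction $e$. If its socket on $S_0$ is outer, $\sigma_0$ is given by Proposition 2.1. If it is inner, choose a unit vector $\sigma_0\to\Psi(p^0)$ with $\nu(\sigma_0)$ parallel to $G_1$.

For $i=1,\dots,\ell$ choose a unit vector $\sigma_i$ such that $\nu(\sigma_i)$ is parallel to $W_i$ and equals $-\nu(\sigma_{i-1})+O(\delta)$. Then
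$$|\sigma_{i-1}\wedge\sigma_i|=1+O(\delta),\qquad |\langle\sigma_{i-1}\cdot\sigma_i,e\rangle|=1+O(\delta).\tag{3.1}$$
Let $P_i$ be a sphere with coordinate $w$ and spinor $\psi^0=\sigma_i\sqrt{dw}$. Its only pole is $w=\infty$. The residue of $\Phi$ there lies in $\sigma_i\cdot\mathbf C^2$, and hence is orthogonal to $\sigma_i^2$.

Put $\ell'=\ell-1$ for the distinguished group and $\ell'=\ell$ otherwise. For $1\le i\le\ell'$ we join a socket $h_i$ to a socket $h_i'$ centered at $0\in P_i$, with parameter $t_i=t_{h_i}$. Here $h_1$ is the socket on $S_0$, and $h_{i+1}$ is centered at a point $d_i\in P_i$. The unknowns are
$$X_i=\frac{2t_i\langle\sigma_{i-1}\cdot\sigma_i,e\rangle}{\langle G_i,e\rangle}\quad(1\le i\le\ell'),$$
$$Y_i=\frac{4t_it_{i+1}(\sigma_{i-1}\wedge\sigma_i)(\sigma_{i+1}\wedge\sigma_i)}{d_i\langle G_{i+1},\sigma_i^2\rangle}\quad(1\le i<\ell').$$
Each lies within $1/2$ of $1$, and together they determine the $t_i$ and $d_i$. The denominators are nonzero by Lemma 1.3 and (1.1). For an outer socket we add the unknown $Y_0$, which defines $d_0$ by the same formula. For an inner socket the additional unknown is its center $p$.

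With absolute constants,
$$|t_i|\asymp|G_i|,\qquad |t_{i+1}|=O(|t_i|),\qquad |t_i/d_i|\asymp\sin\angle(G_{i+1},\nu(\sigma_i))=O(\delta),\tag{3.2}$$
the first relation being for $i\ge1$. For $i=0$ the sine tends to zero, so $|d_0|\to\infty$.

Both sockets on $P_i$, $1\le i<\ell'$, have radius $|d_i|/3$. The single socket on the last sphere of an undistinguished chain has radius $|t_\ell|/\delta$.

**(Definition of the handles.)** In the distinguished chain we join $P:=P_{\ell-1}$ to $Q:=P_\ell$ by $m:=g+1$ necks. Write $\sigma=\sigma_{\ell-1}$. Multiply $\sigma_\ell$ by a scalar so that
$$\sigma_\ell=\sigma^\dagger+\vartheta\sigma,\qquad 0\ne\vartheta\to0 .$$
Put
$$c=\frac{\langle W_\ell,\nu(\sigma)\rangle}{2m},\qquad L=-\frac c{\bar\vartheta},\qquad a=\lim\frac{m|G_{\ell-1}|}{|W_\ell|}.$$
By Lemma 1.3(3), $m\le a\le2m$. Lemma B.1 supplies a nondegenerate zero $\xi^0$, with distinct nonzero entries, of the map
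$$\Xi_j(\xi)=\sum_{k\ne j}\frac2{\xi_j-\xi_k}-\frac a{\xi_j}-1\qquad(j=1,\dots,m).\tag{3.3}$$
Fix $r_0>0$ so that the discs of radius $4r_0$ about $0,\xi_1^0,\dots,\xi_m^0$ are disjoint, and
$$|d\Xi(\xi^0)^{-1}\Xi(\xi)-(\xi-\xi^0)|\le r_0/2\qquad\text{for }|\xi-\xi^0|\le r_0 .$$
The $j$-th neck has centers
$$p_j=L\xi_j\in P,\qquad p_j'=\overline{L(\eta_j-\xi_j)}\in Q,$$
and parameter $cs_j$ on the side of $P$. We set $\eta_1=0$. The unknowns range over
$$|s_j-1|\le1/2,\qquad |\eta_j|\le r_0\ \ (j\ge2),\qquad |\xi-\xi^0|\le r_0 .$$
All sockets on $P$ and $Q$ have radius $r_0|L|$, so that $\sum|t_k|/r_k=O(\vartheta)$ on these spheres.

The gluing data are now complete, and they have the properties assumed in Section 2. The glued surface $\overline M$ is connected and has genus $m-1=g$. We put the equations of Proposition 2.1 first in our list, and assume from now on that they hold. Then $|\psi^0|\le2$ on all sockets, so $|f_h|\le4$. By (1.3), (2.2) and (3.2),
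$$f_{h_i}=\sigma_{i-1}+O(\delta),\qquad f_{h_i'}=\sigma_i+O(\delta).\tag{3.4}$$
On the sockets of $P$ and $Q$ we have, more precisely, $f=\sigma+O(\vartheta)$ and $f=\sigma^\dagger+O(\vartheta)$.

**(Computation along a chain.)** Write $\rho_i=\rho_{h_i}$.

**Lemma 3.1.** *After division by nonzero factors, the equations*
$$\langle\rho_i-G_i,e\rangle=0,\qquad \langle\rho_i-G_i,\sigma_{i-1}^2\rangle=0\qquad(1\le i\le\ell')\tag{3.5}$$
*are admissible for the unknowns $X_i$ and $Y_{i-1}$, with $p$ replacing $Y_0$ at an inner socket.*

*Proof.* By (1.4) and (3.4), $\rho_i=2t_i(\sigma_{i-1}\cdot\sigma_i+O(\delta))$. Thus
$$\frac{\langle\rho_i-G_i,e\rangle}{\langle G_i,e\rangle}=X_i-1+O(\delta).$$

For $1\le i<\ell'$, equation (1.3) gives
$$f_{h_{i+1}}=\sigma_i-\frac{t_i}w\bigl(\sigma_{i-1}+O(\delta)\bigr).$$
This also holds for $i=0$ at an outer socket. The mean of $1/w$ on $\partial D_{h_{i+1}}$ is $1/d_i$. Hence (1.1) and (1.4) yield
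$$\langle\rho_{i+1},\sigma_i^2\rangle=\frac{4t_it_{i+1}}{d_i}\bigl\{(\sigma_{i-1}\wedge\sigma_i)(\sigma_{i+1}\wedge\sigma_i)+O(\delta)\bigr\},$$
that is,
$$\frac{\langle\rho_{i+1}-G_{i+1},\sigma_i^2\rangle}{\langle G_{i+1},\sigma_i^2\rangle}=Y_i-1+O(\delta).$$
This estimate does not deteriorate when the angle between $G_{i+1}$ and $\nu(\sigma_i)$ is close to $0$ or $\pi$.

At an inner socket $\langle G_1,\sigma_0^2\rangle=0$. By (2.2) and Proposition 2.1(1), we have $f_{h_1}\wedge\sigma_0=\Lambda(z_h-p^0+rO(\delta))$. Therefore
$$-\frac{\langle\rho_1-G_1,\sigma_0^2\rangle}{4t_1\Lambda(\sigma_1\wedge\sigma_0)}=p-p^0+rO(\delta).$$
For small $\delta$, all these errors are smaller than the corresponding radii. (q.e.d.)

**(Computation at the handles.)** Assume also that (3.5) holds. Write the vector (1.4) for the $j$-th neck, seen from $P$, as
$$\varrho_j=A_j\sigma^2+V_j\nu(\sigma)+B_j(\sigma^\dagger)^2 .$$
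By (1.1), it is real exactly when $V_j$ is real and $B_j+\bar A_j=0$.

Choose base points $o_P\in P$ and $o_Q\in Q$ outside the sockets, of modulus $O(L)$. Let $\Gamma_j$ be a path from $o_P$ to $o_Q$ which crosses the $j$-th neck radially. Its other parts are to stay outside the sockets and have length $O(L)$. These paths can be chosen continuously in the unknowns. Put $I_j=\operatorname{Re}\int_{\Gamma_j}\Phi$.

**Lemma 3.2.** *There are admissible equations for $s$, $\eta$ and $\xi$ which imply that every $\varrho_j$ is real, that $\sum_j\varrho_j=W_\ell$, and that $I_1=\dots=I_m$.*

*Proof.* *The equations for $s$.* Formula (1.4) gives $V_j=2c(s_j+o(1))$. Put $J_j=\langle I_j,\nu(\sigma)\rangle$.

The function $\langle\psi^2,\nu(\sigma)\rangle$ is twice the product of the components of $\psi$ in the basis $\sigma,\sigma^\dagger$. It is therefore $O(\vartheta)$ outside the sockets of $P$ and $Q$, and those parts of $\Gamma_j$ contribute $O(\vartheta L)=O(c)$ to $J_j$.

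On the neck write $\langle\Phi,\nu(\sigma)\rangle=k(w)\,dw/(w-p_j)$. The function $k$ is $O(c)$ on both boundary circles, and its constant Laurent coefficient is $V_j$. By the Parseval and Cauchy–Schwarz inequalities, the other Laurent terms contribute $O(c)$ to a radial integral. The ratio of the two radii is $|s_j\vartheta|^2/r_0^2$, so
$$J_j=2\operatorname{Re}V_j\,\log|\vartheta|+O(c).$$
Let $\hat J$ and $\hat V$ be the averages of the $J_j$ and of the $\operatorname{Re}V_j$. Then
$$\frac{J_j-\hat J}{4c\log|\vartheta|}+\frac{\hat V+i\operatorname{Im}V_j}{2c}-1=s_j-1+o(1).$$
We require these expressions to vanish. The equations are admissible, and they imply $s_j=1+o(1)$ and
$$V_j\in\mathbf R,\qquad \sum_jV_j=\langle W_\ell,\nu(\sigma)\rangle,\qquad J_1=\dots=J_m .\tag{3.6}$$

*The equations for $\eta$.* Cut $\Gamma_j$ at the circle $|w-p_j|=|cs_j|$. By (1.5), $\psi=\sigma+O(c/|w-p_j|)$ on the first half, and $\psi=\sigma_\ell+O(c/|w-p_j'|)$ on the second. Hence
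$$\int_{\Gamma_j}\Phi=(p_j-o_P)\sigma^2+(o_Q-p_j')\sigma_\ell^2+O(c\log|\vartheta|).$$
The error is $o(L)$. Using (1.1) and $p_j+\overline{p_j'}=L\eta_j$, we obtain
$$I_j-I_1=\operatorname{Re}(L\eta_j\sigma^2)+o(L).$$
Thus $2/L$ times the $\sigma^2$-coefficient of $I_j-I_1$ is $\eta_j+o(1)$. Its vanishing is admissible and implies $\eta_j=o(1)$. Since the $I_j$ are real, these equations and (3.6) give $I_1=\dots=I_m$.

*The equation for $\xi$.* We first determine the contribution of the socket at $0\in P$. The last three directions of the group have the same limit. So (3.2) improves (3.4) to $f_{h_{\ell-1}}=\sigma_{\ell-2}+o(1)$, and $\sigma_{\ell-2}=\varpi\sigma^\dagger+o(1)$ for some $|\varpi|=1$. It follows that
$$\rho_{\ell-1}=2t_{\ell-1}\bigl(\varpi\nu(\sigma)+o(1)\bigr),\qquad G_{\ell-1}=2c\bigl(a\nu(\sigma)+o(1)\bigr).$$
The first equation of (3.5) now gives $t_{\ell-1}\varpi=(a+o(1))c$. The contribution in question is therefore $-(c/w)(a\sigma^\dagger+o(1))$.

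By (1.3), the functions $f$ on the sockets about $p_j$ and $p_j'$ are, respectively,
$$\sigma+\Bigl(-\frac{ac}w+\sum_{k\ne j}\frac c{w-p_k}\Bigr)\sigma^\dagger+o(\vartheta),\qquad
\sigma^\dagger+\Bigl(\vartheta-\sum_{k\ne j}\frac c{w-p_k'}\Bigr)\sigma+o(\vartheta).$$
In (1.4) the second function is evaluated at $p_j'+o(L)$. Consequently
$$A_j=2c\Bigl(\vartheta-\sum_{k\ne j}\frac c{p_j'-p_k'}+o(\vartheta)\Bigr),\qquad
B_j=2c\Bigl(-\frac{ac}{p_j}+\sum_{k\ne j}\frac c{p_j-p_k}+o(\vartheta)\Bigr).$$
Since $\overline{p_j'}=-p_j+o(L)$ and $c/L=-\bar\vartheta$, we find
$$-\frac{B_j+\bar A_j}{2c\bar\vartheta}=\Xi_j(\xi)+o(1).$$
After applying $d\Xi(\xi^0)^{-1}$, the vanishing of the left-hand side is an admissible equation for $\xi$. Together with (3.6), it makes every $\varrho_j$ real.

The sum $\sum\varrho_j$ is the residue at the pole of $Q$. It is real and orthogonal to $\sigma_\ell^2$, so it is parallel to $W_\ell$. By (3.6) it equals $W_\ell$. (q.e.d.)

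**(Proof of the Theorem.)** All our equations are continuous in the unknowns, by Lemma 1.2. Lemma A.1 therefore gives a common solution of the equations in Proposition 2.1 and Lemmas 3.1 and 3.2.

Consider a chain, and put $\Delta_i=\rho_i-G_i$. For an undistinguished chain set $\rho_{\ell+1}=G_{\ell+1}=0$. For the distinguished chain set $\rho_\ell=\sum\varrho_j$. In both cases $\Delta_{\ell'+1}=0$.

The residue at the pole of $P_i$ is $\rho_i-\rho_{i+1}$ for $i\le\ell'$. Both this residue and $W_i$ are orthogonal to $\sigma_i^2$, so
$$\langle\Delta_i-\Delta_{i+1},\sigma_i^2\rangle=0 .$$
Suppose that $\Delta_{i+1}=0$. By (3.5), $\Delta_i$ is then orthogonal to $\sigma_i^2$, $\sigma_{i-1}^2$ and $e$. The first two conditions make it a multiple of $\sigma_{i-1}\cdot\sigma_i$, and (3.1) shows that it is zero.

By induction, $\rho_i=G_i$ for all $i$, and the residue on $P_i$ is $W_i$. By Proposition 2.1(4), the residues on $S_0$ are the central vectors.

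The first homology of the punctured surface is generated by the loops about the poles, the circles $\partial D_h$, and the $g$ cycles $\Gamma_j-\Gamma_1$. The periods of the first two kinds are $2\pi i$ times real vectors. Those of the third kind have zero real part by Lemma 3.2.

It remains to exclude zeros of $\psi$. There are none on $S_0$ outside the sockets, by Proposition 2.1(3). On $P_i$ outside the sockets, $\psi=\sigma_i+O(\delta)$. On each neck, the two vectors $f_h$ and $f_{h'}$ in (1.5) are linearly independent, by (3.1), (3.4) and the sentence following (3.4). So $\psi$ does not vanish there either.

The poles of $\psi$ are those of $\psi^0$. They are simple, and there are exactly $n$ of them. Lemma 1.1 now gives an $n$-end catenoid of genus $g$ which, after rescaling, has the prescribed flux vectors. This contradicts the existence of a sequence of counterexamples. (q.e.d.)

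## Appendix A

We record two lemmas used in Sections 1 and 3.

**Lemma A.1.** *Let $B_1,\dots,B_s$ be closed balls in Euclidean spaces. For each $i$, let $E_i$ be a continuous map from $B=\prod B_j$ to the space containing $B_i$. Suppose that $X_i-E_i(X)\in B_i$ whenever $E_1(X)=\dots=E_{i-1}(X)=0$. Then the $E_i$ have a common zero.*

*Proof.* Let $\pi_i$ be the nearest point retraction onto $B_i$. By Brouwer's theorem there is $X\in B$ with $X_i=\pi_i(X_i-E_i(X))$ for all $i$. If $E_1,\dots,E_{i-1}$ vanish at $X$, then $\pi_i$ fixes $X_i-E_i(X)$, so $E_i(X)=0$. Induction on $i$ completes the proof. (q.e.d.)

**Lemma A.2.** *Suppose that a vector $S$ and a finite family of at least two vectors with distinct directions lie in an open half-space bounded by a plane through the origin. Then the members of the family can be added to $S$ one at a time, in such a way that none is parallel to the sum to which it is added.*

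*Proof.* At each stage at most one remaining vector is parallel to the current sum. We can therefore proceed until two vectors $F,F'$ remain. Denote the current sum again by $S$, and choose the notation so that $F$ is not parallel to $S$.

If $F'$ is not parallel to $S+F$, add $F$ and then $F'$. Otherwise $F'=k(S+F)$ with $k>0$. In that case $F'$ is not parallel to $S$, and $F$ is not parallel to $S+F'=(1+k)S+kF$. So the opposite order works. (q.e.d.)

## Appendix B

The following lemma supplies the positions of the handles.

**Lemma B.1.** *For an integer $m\ge1$ and a real number $a\ge m$, the map $\Xi$ in* (3.3) *has a zero $\xi^0$ with distinct nonzero entries at which $d\Xi$ is invertible.*

*Proof.* Consider the Laguerre operator
$$\mathcal Ly=zy''-(z+a)y'+my,\qquad \mathcal Lz^k=(m-k)z^k+k(k-1-a)z^{k-1}.$$
It is triangular and invertible on the polynomials of degree less than $m$. If $y=\prod_j(z-\xi_j)$ has distinct nonzero roots, then
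$$(\mathcal Ly)(\xi_j)=\xi_j\,y'(\xi_j)\,\Xi_j(\xi).\tag{B.1}$$

Define $y=\sum_{k=0}^mc_kz^k$ by
$$c_m=1,\qquad c_k=\frac{(k+1)(a-k)}{m-k}\,c_{k+1}\quad(0\le k<m).$$
Then $\mathcal Ly=0$. All $c_k$ are positive, so $y(0)\ne0$. A multiple root at a nonzero point would force $y\equiv0$, by uniqueness for the differential equation. The roots of $y$ are thus distinct and nonzero, and by (B.1) they form a zero $\xi^0$ of $\Xi$.

Let $\dot\xi$ lie in the kernel of $d\Xi(\xi^0)$. The corresponding variation
$$\dot y=-\sum_j\dot\xi_j\,\frac{y}{z-\xi_j^0}$$
has degree less than $m$. Differentiating (B.1), we see that $\mathcal L\dot y$ vanishes at all $m$ roots of $y$. Hence $\mathcal L\dot y=0$, so $\dot y=0$ and $\dot\xi=0$. (q.e.d.)
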